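# Classification of integrable models of bosons in multi-well networks with anisotropic tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all integrable Hamiltonians for bosons on a finite connected network of wells, with arbitrary density–density interactions, tunneling couplings and potentials. Conserved operators may be polynomials of any degree in the boson operators, and superintegrable systems are included. Integrability is shown to be equivalent to a few commutation relations between single-particle matrices, among them the Serre relation of affine $sl(2)$. Every integrable Hamiltonian reduces to commuting Richardson–Gaudin systems and admits an algebraic Bethe Ansatz. For the four-well ring there are exactly four interacting families. The Bose–Hubbard model on three or more wells is never integrable.

## 1 Introduction

Cold atoms with dipolar or cavity-mediated forces realise boson models in which distant wells interact [1, 2]. Some of these models are integrable. Tonel, Ymai, Foerster and Links [3] solved a four-well ring with interaction $(N_1+N_3-N_2-N_4)^2$ and tunneling couplings subject to $t_{12}t_{34}=t_{23}t_{14}$. Their construction was extended to complete bipartite graphs in [4]. The constraint on the couplings was removed in [5, 6, 7], where bipartite networks with a squared sublattice imbalance are treated through the classical Yang–Baxter equation. Other integrable interactions have been found for a three-well chain [8] and for the cube [9].

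All of these results give sufficient conditions. In the opposite direction there is numerical evidence of chaos [10, 11], and there are rigorous results on local charges in translation-invariant chains [12, 13]. We know of no criterion that decides integrability for a general interaction on a finite network, even for the four-well ring. The objective of this work is to give one.

Our proof of necessity adapts the analysis of resonances by which Kozlov and Treshchev [14] treated classical trigonometric potentials on a torus (see also [15]). Their conclusion, that the frequencies lie on orthogonal lines, reappears as Lemma 4. Here, however, the system is quantum, the quadratic form may be indefinite or degenerate, and the tunneling amplitudes do not commute. The last feature leads to further conditions, including the Serre relation.

Sect. 2 defines the model and states the classification. Sect. 3 constructs the conserved operators and the Bethe states. Sect. 4 proves that there are no other integrable cases. Sect. 5 specialises to the four-well ring and the Bose–Hubbard model, and Sect. 6 concludes.

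## 2 Hamiltonian of a multi-well network

Let $a_i,a_i^\dagger$, $i=1,\dots,n$, be boson operators, with $N_i=a_i^\dagger a_i$ and $N=\sum_iN_i$. For an $n\times n$ matrix $X$ put $\hat X=\sum X_{ij}a_i^\dagger a_j$. We consider
$$H=\tfrac12\sum_{i,j}U_{ij}N_iN_j+\hat T, \tag{1}$$
where $U$ is real symmetric and $T$ is Hermitian. The graph with edges $T_{ij}\ne0$ is assumed connected.

By an *operator* we mean a polynomial in the $a_i^\dagger a_j$. Operators are *independent* if their ordered monomials are linearly independent. We call $H$ *integrable* if, for some $k$, it commutes with $2n-k$ independent operators, the first $k$ of which commute with all of them. The case $k=n$ is the usual requirement of $n$ commuting conserved operators. Smaller $k$ covers superintegrable systems, as in [16].

**Theorem.** *The Hamiltonian (1) is integrable if and only if, for some $r\ge0$,*
$$H=\sum_{\alpha=1}^r\left(g_\alpha\hat D_\alpha^2+\mu_\alpha\hat D_\alpha+\hat E_\alpha+\hat E_\alpha^\dagger\right)+\hat Z+N\hat Z'. \tag{2}$$
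*Here $g_\alpha\neq0$ and $\mu_\alpha$ are real, $D_\alpha$ and $Z'$ are real diagonal, $Z$ is Hermitian, $E_\alpha\ne0$, and*

1. *$[D_\alpha,E_\beta]=\delta_{\alpha\beta}E_\beta$, and $[E_\alpha,E_\beta]=[E_\alpha,E_\beta^\dagger]=0$ for $\alpha\ne\beta$;*
2. *$Z$ and $Z'$ commute with every $D_\alpha$ and $E_\alpha$;*
3. *$[E_\alpha,[E_\alpha,[E_\alpha,E_\alpha^\dagger]]]=0$.*

The models of [3]–[9] all have $r=1$. In [3, 4] the matrix $E$ has rank one, and in [5, 6, 7] it satisfies $E^2=0$. In [8, 9] it is proportional to the raising operator of a single $su(2)$.

We represent operators by their Weyl symbols. These are polynomials in $2n$ variables $z_i,\bar z_i$, with Poisson bracket $\{z_i,\bar z_j\}=\delta_{ij}$. The *leading symbol* is the part of highest degree. Write $M_X=\sum X_{ij}\bar z_iz_j$, so that $\{M_X,M_Y\}=M_{[X,Y]}$. The commutator with $\hat X$ acts on symbols exactly as $\{M_X,\cdot\}$. A non-zero $M_X$ is irreducible if and only if $X$ has rank at least two.

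## 3 Conserved operators and algebraic Bethe Ansatz

In this section $H$ has the form (2).

### 3.1 Spin operators

**Lemma 1.** *There are mutually commuting $su(2)$ triples of matrices $S^\pm_{\alpha j},S^z_{\alpha j}$ such that $E_\alpha=\sum_j\varepsilon_{\alpha j}S^+_{\alpha j}$, with $\varepsilon_{\alpha j}>0$ distinct for fixed $\alpha$. The matrices $\Delta_\alpha=D_\alpha-\sum_jS^z_{\alpha j}$ commute with each other and with $Z,Z'$. All of $\Delta_\alpha,Z,Z'$ commute with the triples.*

*Proof.* Drop $\alpha$ and put $h=[E,E^\dagger]$, $E'=[h,E]$, $E''=[h,E']$. The Jacobi identity shows that $h'=[E',E^\dagger]=[E,E'^\dagger]$ is Hermitian. Condition 3 reads $[E,E']=0$, and bracketing this with $E^\dagger$ gives $[h',E]=E''$. Hence
$$[h',h]=[E'',E^\dagger]-[E,E''^\dagger].$$
Applying $\mathrm{ad}\,h$ to the two expressions for $h'$ and adding shows that the right side also equals $2[h,h']$. So $[h,h']=0$.

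Decompose $E=\sum_\kappa E_\kappa$ with $[h,E_\kappa]=\kappa E_\kappa$. Then $[h',E_\kappa]=\kappa^2E_\kappa$. For $\kappa\ne\kappa'$, the pair $(\kappa+\kappa',\kappa^2+\kappa'^2)$ determines $\{\kappa,\kappa'\}$, and the pair $(\kappa-\kappa',\kappa^2-\kappa'^2)$ determines $(\kappa,\kappa')$. Separate the equations $[E,E']=0$ and $[E,E^\dagger]=h$ into joint eigenspaces of $\mathrm{ad}\,h$ and $\mathrm{ad}\,h'$. This gives
$$[E_\kappa,E_{\kappa'}]=[E_\kappa,E_{\kappa'}^\dagger]=0,\qquad\kappa\ne\kappa'.$$

Thus $h_\kappa=[E_\kappa,E_\kappa^\dagger]$ satisfies $[h_\kappa,E_\kappa]=\kappa E_\kappa$. Since $[D,h]=0$, we have $[D,E_\kappa]=E_\kappa$. A non-zero $E_\kappa$ is therefore nilpotent, and $\kappa\,\mathrm{tr}(E_\kappa^\dagger E_\kappa)=\mathrm{tr}\,h_\kappa^2>0$. Set $\kappa=2\varepsilon^2$, $S^+=E_\kappa/\varepsilon$ and $S^z=h_\kappa/\kappa$. These matrices are polynomials in $E,E^\dagger$, so the remaining claims follow from conditions 1 and 2. ∎

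For the rest of this section the letter $S$ denotes the corresponding boson operators. Up to terms commuting with all the spins, each summand of (2) is
$$H_\alpha=g(S^z)^2+bS^z+\sum_j\varepsilon_j(S_j^++S_j^-),\qquad S^z=\sum_jS^z_j,\quad b=\mu+2g\hat\Delta. \tag{3}$$

### 3.2 Conserved operators

Define
$$\Gamma_j=\sum_{k\ne j}\frac{(\varepsilon_j^2+\varepsilon_k^2)S_j^zS_k^z+\varepsilon_j\varepsilon_k(S_j^+S_k^-+S_j^-S_k^+)}{\varepsilon_j^2-\varepsilon_k^2},$$
$$R_j=g\Gamma_j+(b+gS^z)S_j^z+2\varepsilon_jS_j^x .$$
Then $\sum_jR_j=H_\alpha$. These operators are known from [5, 17, 18].

To check that they commute, let $R_j^0$ be $R_j$ without its last term. The trigonometric Gaudin operators $\Gamma_j+cS_j^z$ commute with each other and with $S^z$ for every $c$ [19]. Hence the $R_j^0$ commute. For $j\ne k$,
$$[2\varepsilon_jS_j^x,R_k^0]=\frac{4ig\,\varepsilon_j\varepsilon_k}{\varepsilon_j^2-\varepsilon_k^2}\left(\varepsilon_kS_j^yS_k^z-\varepsilon_jS_j^zS_k^y\right),$$
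which is symmetric in $j,k$. Therefore $[R_j,R_k]=0$.

It remains to count. Suppose first that $Z'=0$. Let $p$ be the total number of spins, and let $\mathfrak z$ be the commutative algebra generated by $I$, $Z$ and the $\Delta_\alpha$. Let $G\subset U(n)$ be the compact group generated by the $p$ copies of $SU(2)$ and the unitary elements of $\mathfrak z$. Denote by $\delta$ the dimension of a generic $G$-orbit in $\mathbb C^n$.

There are $2n-\delta$ algebraically independent homogeneous $G$-invariant symbols. Their Weyl quantisations commute with the spins and with $\hat X$ for $X\in\mathfrak z$, and hence with $H$. The moment map has generic rank $\delta$, and its image is a union of coadjoint orbits, generically products of $p$ spheres. So $\delta-2p$ of the invariants may be chosen among the spin Casimirs and the $M_X$ with $X\in\mathfrak z$. We include $M_I$ among them.

The leading symbols of the $p$ operators $R_{\alpha j}$ are independent on each such product of spheres. Indeed, on the complexified spheres of radii $s_j$ put
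$$S_j^z=y_j,\qquad S_j^+=\varepsilon_j(s_j+y_j),\qquad S_j^-=(s_j-y_j)/\varepsilon_j.$$
The leading symbol of $R_j$ becomes $gy_j\sum_ky_k$ plus terms of lower degree in $y$, and the Jacobian does not vanish identically. We obtain $2n-\delta+p$ independent conserved operators, of which $\delta-p$ commute with all of them. So $H$ is integrable.

For general $Z'$, define $\mathfrak z_\theta$ and $G_\theta$ using $Z+\theta Z'$ in place of $Z$. The commutant of the spin matrices has a compact unitary group and finitely many conjugacy classes of commutative $*$-subalgebras. Hence along some sequence $\theta\to\infty$ we have $\mathfrak z_\theta=u_\theta\mathfrak z_\infty u_\theta^{-1}$, with unitaries $u_\theta\to I$ in this commutant. The count above applies to the corresponding group $G_\infty$.

The space $\mathfrak z_\theta$, and the space of $G_\theta$-invariants of a given degree, depend rationally on $\theta$. So each element of $\mathfrak z_\infty$, and each homogeneous $G_\infty$-invariant, is the leading coefficient of a family of such objects that is polynomial in $\theta$. Quantise these families and substitute $\theta=N$. The commutation relations persist. The leading symbols are those for $G_\infty$ multiplied by powers of $M_I$, so they remain independent. This proves the "if" part of the Theorem.

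### 3.3 Pseudovacua and Bethe states

Each sector of fixed $N$ decomposes into irreducible modules of the spins, on which the $\hat\Delta_\alpha$ and $\hat Z+N\hat Z'$ are scalars. The lowest-weight vector $|\phi\rangle$ of each module serves as a pseudovacuum. The operators (3) act on different tensor factors, so it is enough to treat one of them. We use the Ansatz of [7, 18].

Let $s_j$ be the spins and $M=2\sum_js_j$. Put
$$C(v)=\frac1g+\sum_j\frac{\varepsilon_jS_j^+}{v-\varepsilon_j^2},\qquad |\psi\rangle=\prod_{k=1}^MC(v_k)|\phi\rangle,\qquad P(v)=\prod_j(v-\varepsilon_j^2)^{2s_j},$$
where the $v_k$ are distinct from each other and from the $\varepsilon_j^2$. The state $|\psi\rangle$ is non-zero, since its component along $|\phi\rangle$ is $g^{-M}$. Let $|\psi_k\rangle$ and $|\psi_{kl}\rangle$ omit the indicated factors. Commuting through the product gives
$$S^z|\psi\rangle=\frac M2|\psi\rangle-\frac1g\sum_k|\psi_k\rangle,$$
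$$(S^z)^2|\psi\rangle=\frac{M^2}4|\psi\rangle-\frac{M-1}g\sum_k|\psi_k\rangle+\frac1{g^2}\sum_{k\ne l}|\psi_{kl}\rangle,$$
$$\sum_j\varepsilon_jS_j^-|\psi\rangle=\sum_k\Big(\sum_j\frac{2s_j\varepsilon_j^2}{v_k-\varepsilon_j^2}-\sum_{l\ne k}\frac{2v_l}{v_k-v_l}\Big)|\psi_k\rangle-\frac1g\sum_{k\ne l}|\psi_{kl}\rangle .$$

Since $(S_j^+)^{2s_j+1}=0$, the operator $P(v)C(v)^{-1}$ is polynomial in $v$. Summing the residues of $P(v)C(v)^{-1}/\prod_k(v-v_k)$ gives
$$\sum_j\varepsilon_jS_j^+|\psi\rangle=\frac1g\Big(\sum_kv_k-\sum_j2s_j\varepsilon_j^2\Big)|\psi\rangle-\sum_k\frac{P(v_k)\,|\psi_k\rangle}{g^2\prod_{l\ne k}(v_k-v_l)}.$$
Thus $|\psi\rangle$ is an eigenstate of (3), with eigenvalue
$$\frac{gM^2}4+\frac{bM}2+\frac1g\Big(\sum_kv_k-\sum_j2s_j\varepsilon_j^2\Big),$$
whenever
$$\sum_{l\ne k}\frac{2v_k}{v_k-v_l}+\frac{P(v_k)}{g^2\prod_{l\ne k}(v_k-v_l)}=M-1-\frac bg+\sum_j\frac{2s_j\varepsilon_j^2}{v_k-\varepsilon_j^2},\qquad k=1,\dots,M. \tag{4}$$
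For $b=0$ these are the equations given in [7].

## 4 Necessity of the conditions

Now let (1) be integrable. We first attach to $H$ a Poisson-commutative field $K$ of rational functions. We then show that any failure of the conditions of the Theorem produces a function that must lie in $K$ but cannot.

### 4.1 Leading symbols

Let $\mathcal S$ be the set of leading symbols of the algebra generated by the $2n-k$ conserved operators. Let $\mathcal S_1$ be the corresponding set for the first $k$ of them. Let $K$ be the field of rational functions of $z,\bar z$ that are algebraic over $\mathbb C(\mathcal S_1)$.

**Lemma 2.** *A rational function lies in $K$ if and only if it Poisson commutes with all of $\mathcal S$. In particular $K$ is Poisson commutative.*

*Proof.* The first step is a version of Ziglin's lemma [20]. Given $p$ independent operators, their ordered monomials with exponents below $t$ span a space of dimension $t^p$. Its elements have $t^p$ distinct leading monomials in the graded lexicographic order, with exponent vectors of size $O(t)$. For large $t$ these vectors span a space of dimension at least $p$. Polynomials whose leading monomials have linearly independent exponent vectors are algebraically independent.

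Hence the differentials of $\mathcal S$ and of $\mathcal S_1$ span spaces of dimensions at least $2n-k$ and $k$. The two spaces are symplectically orthogonal, so each is the full symplectic complement of the other. Finally, $df$ lies in the span of $d\mathcal S_1$ exactly when $f\in K$. ∎

We will use two consequences of the definition of $K$. A derivation that annihilates $\mathcal S$ annihilates $K$. A field automorphism that fixes $\mathcal S$ preserves $K$ and has finite orbits on it.

Let $\mathbf 1=(1,\dots,1)$ and $\Lambda=\{U\mathbf x:\mathbf x\in\mathbb R^n,\ \mathbf x\cdot\mathbf 1=0\}$. Equip $\Lambda$ with the form $(U\mathbf x,U\mathbf y)=\mathbf x\cdot U\mathbf y$. Its radical is $\Lambda_0=\Lambda\cap\mathbb R\mathbf 1$. A monomial that changes the occupation numbers by $\mathbf x$ is said to have *weight* $U\mathbf x$. For $\gamma\in\Lambda$ put $\omega_\gamma=\sum_i\gamma_i\bar z_iz_i$. Then $\{\omega_\gamma,f\}=(\gamma,\nu)f$ for $f$ of weight $\nu$.

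Decompose $T-\frac12\mathrm{diag}(U\mathbf 1)=\sum_\nu T_\nu$ by weight, and put $A_\nu=M_{T_\nu}$. Let $\Sigma$ be the set of non-zero $\nu$ with $T_\nu\neq0$. Then $\Sigma=-\Sigma$, and $\Sigma$ spans $\Lambda$ because the graph is connected.

On an operator of weight $\gamma$, the commutator with the interaction equals half the anticommutator with $\sum_i\gamma_iN_i$. Let $Q$ be a conserved operator of degree $d$ in the $a_i^\dagger a_j$. Let $Q^{(j)}_\gamma$ be the part of its symbol of degree $d-j$ and weight $\gamma$. The equation $[H,Q]=0$ is then exactly
$$\omega_\gamma Q^{(j)}_\gamma+\sum_{\nu\in\Sigma\cup\{0\}}\{A_\nu,Q^{(j-1)}_{\gamma-\nu}\}=\frac14\sum_i\gamma_i\frac{\partial^2Q^{(j-2)}_\gamma}{\partial z_i\partial\bar z_i}. \tag{5}$$
The diagonal shift in $T_0$ accounts for the constant in the symbol $\bar z_iz_i-\frac12$ of $N_i$.

By induction on $j$,
$$Q^{(j)}_\gamma=0\quad\text{unless }\gamma\text{ is a sum of }j\text{ elements of }\Sigma\cup\{0\}. \tag{6}$$
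In particular every $F\in\mathcal S$ has weight zero. So $K$ contains every $\omega_\gamma$. For each $\mathbb Q$-linear map $\varphi:\mathbb R^n\to\mathbb R$ it also contains
$$I_\varphi=\sum_i\varphi(U\mathbf e_i)\,\bar z_iz_i,$$
whose bracket multiplies a function of weight $\nu$ by $\varphi(\nu)$. Equation (5) with $\gamma=0$ and $j=1$ shows that $A_0\in K$.

### 4.2 Constraints from an extremal tunneling term

Let $\lambda$ be a vertex of the convex hull of $\Sigma$. Call a linear functional $\xi$ on $\Lambda$ *admissible* for $\lambda$ if $\xi(\lambda)=1$ and $\xi<1$ on the rest of $\Sigma$. Write
$$A=A_\lambda,\quad\omega=\omega_\lambda,\quad\ell=(\lambda,\lambda),\quad\partial=\{A,\cdot\},\quad\Sigma'=\Sigma\setminus\mathbb R\lambda .$$

For a polynomial $f$ and an indeterminate $u$, put
$$f[u]=\sum_{j\ge0}\frac{u^j\,\partial^jf}{j!\,A^j}.$$
The sum is finite because $T_\lambda$ is nilpotent. The map $f\mapsto f[u]$ is the exponential of $\{u\log A,\cdot\}$, so it preserves products, brackets and weights. With a prime denoting $d/du$, we have $Af[u]'=(\partial f)[u]$ and $\omega_\gamma[u]=\omega_\gamma-(\gamma,\lambda)u$.

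Let $\nu\in\Sigma\setminus\{\lambda\}$, $B=A_\nu$ and $c_j=(\lambda,\nu)+j\ell/2$. Suppose that the $c_j$ are not all zero. Let $j_0\ge0$ be the least index such that $c_j\ne0$ for all $j\ge j_0$, and define
$$J=\sum_{j\ge j_0}\Big(\prod_{i=j_0}^{j-1}\frac{\omega_\nu+i\omega}{c_i}\Big)\frac{\partial^jB}{j!\,A^j}. \tag{7}$$
This function plays the role of a Melnikov integral.

**Lemma 3.** *(a) If $\ell\neq0$, then $F[2\omega/\ell]=F$ for all $F\in\mathcal S$.*

*(b) Suppose that $\nu$ maximises an admissible $\xi$ on $\Sigma'$, or on $(\Sigma\cup\{0\})\setminus\{\lambda\}$. If $J\ne0$, then $\nu=(p/q)\lambda$ for some integers $p,q$, and $J^q/A^p\in K$.*

*Proof.* Give each $\gamma\in\Sigma\cup\{0\}$ the cost $1-\xi(\gamma)$. It is zero for $\lambda$ and positive otherwise. The only way to write $k\lambda$ as a sum of $k$ elements is therefore $\lambda+\dots+\lambda$.

In case (b), the only way to write $\nu+k\lambda$ as a sum of $k+1$ elements is $\nu+\lambda+\dots+\lambda$. Indeed, some summand lies in the set on which $\nu$ is maximal, and that summand already uses up the total cost $1-\xi(\nu)$.

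Let $Q$ have leading symbol $F$. Put $F_k=Q^{(k)}_{k\lambda}$ and $W_k=Q^{(k+1)}_{\nu+k\lambda}$, with $F_{-1}=W_{-1}=0$. By (5) and (6),
$$k\omega F_k+\partial F_{k-1}=0,\qquad(\omega_\nu+k\omega)W_k+\partial W_{k-1}=-\{B,F_k\}. \tag{8}$$
Let $\rho=\omega u-\ell u^2/2$, so that $\rho'=\omega[u]$. The first recursion shows that $\sum_k(\rho/A)^kF_k[u]$ has zero $u$-derivative. Hence
$$F=\sum_k(\rho/A)^kF_k[u]. \tag{9}$$
Setting $u=2\omega/\ell$ proves (a).

For (b), let $L=\rho\,d/du+\omega_\nu[u]$. The second recursion gives
$$L\sum_k(\rho/A)^kW_k[u]=-Y,\qquad Y=\sum_k(\rho/A)^k\{B,F_k\}[u].$$
Put $V=\sum_kk(\rho/A)^kF_k[u]$. Bracket (9) with $A$ and use (8) together with $\partial\rho=-\ell uA$. This gives $\{A,F\}=-\omega AV/\rho$. Next,
$$\{B[u],\log(\rho/A)\}=B[u]'-\frac{(\lambda,\nu)u}{\rho}B[u]=\frac{(L-\omega_\nu)B[u]}{\rho}.$$
Bracketing (9) with $B[u]$ therefore gives
$$\{B[u],F\}=Y-\frac{\{A,F\}}{\omega A}(L-\omega_\nu)B[u]. \tag{10}$$

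Define a functional on polynomials in $u$, linear over the rational functions of $z,\bar z$, as follows. It sends $u^j$ to $0$ for $j<j_0$, and to the product in (7) for $j\ge j_0$. Since
$$Lu^j=(\omega_\nu+j\omega)u^j-c_ju^{j+1},$$
the functional annihilates the image of $L$, and in particular $Y$. Its values on the $u^j$ Poisson commute with $F$, and it sends $B[u]$ to $J$. Applying it to (10), we find
$$\{J,F\}=\frac{\omega_\nu}{\omega}\,\frac JA\,\{A,F\}.$$

If $J\ne0$, the derivation $\{\log J,\cdot\}-(\omega_\nu/\omega)\{\log A,\cdot\}$ thus annihilates $\mathcal S$, and hence $K$. Applying it to $I_\varphi$ gives $\omega\varphi(\nu)=\omega_\nu\varphi(\lambda)$ for every $\varphi$. This forces $\nu=(p/q)\lambda$. Then $\omega_\nu/\omega=p/q$, so $J^q/A^p$ commutes with $\mathcal S$ and lies in $K$. ∎

### 4.3 Orthogonality of the weights

**Lemma 4.** *There are mutually orthogonal vertices $\lambda_1,\dots,\lambda_r$ with $\ell_\alpha=(\lambda_\alpha,\lambda_\alpha)\ne0$ such that $\Sigma\subset\Lambda_0\cup\bigcup_\alpha\mathbb R\lambda_\alpha$. Moreover, $T_{\pm\lambda_\alpha}$ commutes with $T_\nu$ for all $\nu\in\Sigma\setminus\mathbb R\lambda_\alpha$.*

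*Proof.* Fix a vertex $\lambda$ with $\Sigma'\neq\emptyset$.

*Step 1. If $\nu$ is the unique maximiser on $\Sigma'$ of an admissible $\xi$, then some $c_j$ vanishes.*

Suppose not. Then $j_0=0$, and $J=0$ by Lemma 3. By (7), $\omega_\nu$ divides $A^kB$ for some $k$. It is not proportional to $A$ or $B$, which have non-zero weight, so it is reducible. Thus $\omega_\nu=c\bar z_iz_i$, where one of $z_i,\bar z_i$ divides $A$ and the other divides $B$.

Now $(\nu,\gamma)/c$ is the change in $N_i$ produced by a term of weight $\gamma$. So $\zeta=(\nu,\cdot)/(\nu,\nu)$ is defined, takes only the values $0,\pm1$ on $\Sigma$, and satisfies $\zeta(\nu)=\zeta(-\lambda)=1$. On the set $\{\zeta=1\}\cap\Sigma$, the functional $\xi$ is maximal only at $\nu$, because $\xi(\nu)\ge0>\xi(-\lambda)$.

For small $\epsilon>0$, a multiple of $\zeta+\epsilon\xi$ is therefore admissible for $\nu$. Its maximiser $\nu'$ on $\Sigma\setminus\mathbb R\nu$ has $\zeta(\nu')=1$. The matrices $T_\nu$ and $T_{\nu'}$ are both supported off the diagonal in row $i$, or both in column $i$, so they commute. For the pair $(\nu,\nu')$ we then have $c_j=(\nu,\nu)(1+j/2)\ne0$ and $J=A_{\nu'}\ne0$. This contradicts Lemma 3.

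*Step 2. The vertex $\lambda$ is orthogonal to $\Sigma'$.*

Let $y=\pm(\lambda,\cdot)$, with the sign chosen so that $y(\lambda)=|\ell|$. By Step 1, every unique maximiser $\nu$ satisfies $y(\nu)\le0$. Take an admissible $\xi$ with distinct values on $\Sigma$, and put
$$f(t)=\max_{\Sigma'}(\xi+ty),\qquad t\ge0.$$
This function is piecewise linear, $f(0)<1$, and the maximiser is unique for all but finitely many $t$. As long as $f(t)<1$, the functional $(\xi+ty)/(1+t|\ell|)$ is admissible, so the slope of $f$ is not positive. Hence $f$ is bounded above for all $t\ge0$. This means $y\le0$ on $\Sigma'$, and so $y=0$ there by symmetry.

It follows that every vertex with $\ell=0$ lies in $\Lambda_0$. Let $\pm\lambda_\alpha$ be the other vertices. An element of $\Sigma$ off their lines is orthogonal to all vertices, and so lies in $\Lambda_0$.

*Step 3. Commutation.*

Let $\ell\ne0$. Then $\xi=(\lambda,\cdot)/\ell$ is admissible, and every $\nu\in\Sigma'$ is a maximiser with $j_0=1$. By Lemma 3, $J=0$, so $\omega_{\lambda+\nu}$ divides $A^k\,\partial B$ for some $k$.

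Suppose $\partial B\neq0$. As in Step 1, $\omega_{\lambda+\nu}=c\bar z_iz_i$, and terms of weights $\lambda$ and $\lambda+\nu$ change $N_i$ by $\pm1$ and $\mp1$ respectively. Then $B$ changes $N_i$ by $\mp2$, which is impossible. So $[T_\lambda,T_\nu]=0$. ∎

### 4.4 A rigidity lemma

Fix $\lambda=\lambda_\alpha$ and put
$$E=T_\lambda,\qquad D=\mathrm{diag}(\lambda)/\ell,\qquad m=M_D,\qquad\bar A=A_{-\lambda}.$$
Then $[D,E]=E$. Define $s_+f=f[2m]$, and define $s_-$ in the same way from the vertex $-\lambda$. Since $s_+A=A$ and $s_+m=-m$, the map $s_+$ is an involution of the field of rational functions, and likewise $s_-$. By Lemma 3(a) both fix $\mathcal S$, so both preserve $K$.

If $D$ has rank at least two, $m$ is irreducible. We then let $\mathcal O$ be the ring of rational functions with denominator prime to $m$.

**Lemma 5.** *Let $D$ have rank at least two, and let $[D,Y]=xY$ with $x=p/q$ for positive integers $p,q$. If some $\Psi\in K\cap\mathcal O$ is congruent to $M_Y^q/A^p$ modulo $m$, then $Y\in\mathbb CE$.*

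*Proof.* For $f\in\mathcal O$ we have, modulo $m^2$,
$$s_+f\equiv f+2m\{\log A,f\},\qquad s_-f\equiv f-2m\{\log\bar A,f\}.$$
The map $\sigma=s_-s_+$ fixes $m$, and so $\sigma^kf\equiv f-2km\{\log(A\bar A),f\}$. The orbit of $\Psi$ under $\sigma$ is finite. Hence $\{A\bar A,\Psi\}\equiv0$ modulo $m$. With $B=M_Y\neq0$, this says that
$$\bar A\{A,B\}+A\{\bar A,B\}+x\{A,\bar A\}B=mM_X \tag{11}$$
for some matrix $X$. The rest of the proof uses only (11).

Write $f(\tau)=e^{\tau\partial}f$. Then (11) becomes
$$\bar A(\tau)B'(\tau)+A\{\bar A(\tau),B(\tau)\}+x\bar A'(\tau)B(\tau)=(m-\tau A)M_X(\tau). \tag{12}$$
Let $\bar A(\tau)$ and $B(\tau)$ have degrees $d$ and $e$, with leading coefficients $M_{X_1}$ and $M_{X_2}$. Under $\mathrm{ad}\,D$ the matrices $X_1,X_2$ have eigenvalues $d-1$ and $x+e$. With $h=[E,E^\dagger]\ne0$ we have $\mathrm{tr}(E^\dagger[h,E])=\mathrm{tr}\,h^2>0$, so $d\ge2$.

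It suffices to prove that $A$ divides $M_{X_2}$. For then $x+e=1$, so $e=0$ and $Y\in\mathbb CE$.

*Case 1: $X_1\notin\mathbb CE$.* If $E$ had rank one, then $E^2=0$ and $[h,E]=2EE^\dagger E\in\mathbb CE$, which would give $X_1\in\mathbb CE$. So $A$ is irreducible. The coefficient of $\tau^{d+e-1}$ in (12) has the form
$$(e+xd)M_{X_1}M_{X_2}=mM_{X_3}+AM_{X_4}.$$
Each of $E,X_1,\dots,X_4$ has a positive eigenvalue under $\mathrm{ad}\,D$, and so has zero diagonal.

If $(X_3)_{ik}\ne0$, then $D_{ii}\ne D_{kk}$, so $mM_{X_3}$ contains $\bar z_i^2z_iz_k$ or $\bar z_i\bar z_kz_k^2$. No other term contains these monomials. Hence $X_3=0$, and $A$ divides $M_{X_2}$.

*Case 2: $X_1\in\mathbb CE$.* Then $d=2$, and after rescaling $E$ we have $[h,E]=2E$. The $\mathrm{ad}\,h$ eigencomponents of $Y$ separately satisfy an equation of the form (11), so we may assume $[h,Y]=2yY$. Now
$$\bar A(\tau)=\bar A+\tau M_h-\tau^2A,\qquad\{M_h,B(\tau)\}=2yB(\tau)+2\tau B'(\tau).$$
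The left side of (12) therefore equals
$$(\bar A+\tau M_h)B'(\tau)+A\{\bar A,B(\tau)\}+xM_hB(\tau)+2(y-x)\tau AB(\tau).$$
Comparing powers $\tau^{e+1}$ and higher, $M_X(\tau)$ has degree at most $e$, with coefficient $2(x-y)M_{X_2}$ at $\tau^e$. The coefficient of $\tau^e$ in (12) then shows that $A$ divides $M_\Omega M_{X_2}$, where
$$\Omega=(x+e)h-2(x-y)D .$$
This matrix is Hermitian and commutes with $D$. It is non-zero, since $\Omega=0$ would force $D=h/2$, hence $x=y$, hence $h=0$.

Suppose that $A$ does not divide $M_{X_2}$. Then $A$ and $M_\Omega$ share a linear factor, so $E$ and $\Omega$ have rank one. In a suitable orthonormal eigenbasis of $D$, with matrix units $e_{ij}$, we have $E=e_{12}$ and $h=e_{11}-e_{22}$, and $\Omega$ is a multiple of $e_{22}$ or $e_{11}$. It follows that $D=(c+1)e_{11}+ce_{22}$ for some $c$.

- If $\Omega\propto e_{22}$, then $X_2$ has a non-zero entry $(1,k)$ with $k\ge3$. So $x+e=c+1$ and $y+e=\frac12$, giving $0=\Omega_{11}=-2c(c+1)$.
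- If $\Omega\propto e_{11}$, then $X_2$ has a non-zero entry $(k,2)$ with $k\ge3$. So $x+e=-c$ and $y+e=\frac12$, giving $0=\Omega_{22}=2c(c+1)$.

In both cases $D$ has rank one, contrary to hypothesis. ∎

### 4.5 Completion of the proof

We establish three facts, each for all $\alpha$ before passing to the next:

- (a) $\Sigma\cap\mathbb R\lambda=\{\pm\lambda\}$;
- (b) $[T_0,E]\in\mathbb CE$;
- (c) $(\mathrm{ad}\,E)^3E^\dagger=0$.

Suppose first that $D$ has rank one. Replacing $\lambda$ by $-\lambda$ if necessary, $D=e_{ii}$ and $A=\bar z_i\,l$, where $l$ is a linear form in the $z_k$ with $k\ne i$. Then (a) is immediate, and (c) holds because $E^2=0$.

For (b), write $\partial A_0=\bar z_i\,l'$. Then $(s_+A_0-A_0)/2m=l'/l$ lies in $K$. Using $s_-$, so does its complex conjugate. The bracket of these two functions is $\sum_k|\partial(l'/l)/\partial z_k|^2$, and it must vanish. So $l'/l$ is constant, which is (b).

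Now let $D$ have rank at least two.

*Proof of (a).* Otherwise choose $\nu=x\lambda\in\Sigma$ with $0<x<1$ and $x$ maximal. Lemma 3(b) applies with $\xi=(\lambda,\cdot)/\ell$. Here $j_0=0$ and $J\equiv A_\nu\not\equiv0$ modulo $m$. So $x=p/q$ and $J^q/A^p\in K$. Lemma 5 gives $T_\nu\in\mathbb CE$, which is impossible.

*Proof of (b).* The function $(s_+A_0-A_0)/2m$ lies in $K$ and is congruent to $M_{[E,T_0]}/A$ modulo $m$. Apply Lemma 5 with $x=1$.

*Proof of (c).* Equation (5) gives $Q^{(1)}_\nu=-\{A_\nu,F\}/\omega_\nu$ for $\nu\in\Sigma$. Substituting this into (5) with $\gamma=0$ and $j=2$ yields
$$\{\Theta,F\}=-\{A_0,Q_0^{(1)}\},\qquad\Theta=\sum_{\{\nu,-\nu\}\subset\Sigma}\left(\frac{\{A_\nu,A_{-\nu}\}}{\omega_\nu}+\frac{(\nu,\nu)A_\nu A_{-\nu}}{\omega_\nu^2}\right). \tag{13}$$
By Lemma 4 and (a),
$$\Theta=\sum_\alpha\frac{\Pi_\alpha}{\ell_\alpha m_\alpha^2}+\frac{M_X}{M_I},\qquad\Pi=A\bar A+m\,\partial\bar A .$$
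The matrix $X$ comes from the weights in $\Lambda_0$ and commutes with every $E_\alpha$.

The operator $\{A_0,\cdot\}$ is diagonalisable on polynomials. It annihilates $F$ and the denominators of $\Theta$, and by (b) it annihilates each $\Pi_\alpha$. Project (13) onto its kernel. The right side becomes zero. On the left, $X$ is replaced by its projection, which still commutes with the $E_\alpha$ by (b). With this replacement, $\Theta\in K$.

The involution $s_+$ attached to $\lambda_\alpha$ fixes every term of $\Theta$ except the one containing $\Pi=\Pi_\alpha$. Hence $s_+\Pi-\Pi\in K$. Direct expansion gives
$$s_+\Pi-\Pi=m\sum_{j\ge3}\frac{2-j}{j!}\Big(\frac{2m}A\Big)^{j-1}\partial^j\bar A .$$
So $-3(s_+\Pi-\Pi)/2m^3$ lies in $K$ and is congruent to $\partial^3\bar A/A^2$ modulo $m$. Lemma 5 with $x=2$ shows that $(\mathrm{ad}\,E)^3E^\dagger$ is a multiple of $E$. The two matrices have different weights, so (c) follows.

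It remains to assemble (2). Condition 1 follows from Lemma 4, and condition 3 is (c). The Hermitian matrix $T'=T-\sum_\alpha(E_\alpha+E_\alpha^\dagger)$ commutes with every $D_\alpha$. We have $[\mathrm{diag}(U\mathbf 1),E_\alpha]\in\mathbb CE_\alpha$, so Lemma 4 and (b) give $[T',E_\alpha]=\mu_\alpha E_\alpha$ with $\mu_\alpha$ real. Put $Z=T'-\sum_\alpha\mu_\alpha D_\alpha$.

The $\lambda_\alpha$ form an orthogonal basis of $\Lambda$ modulo $\Lambda_0$. So the form defined by $U-\sum_\alpha\lambda_\alpha\lambda_\alpha^{\mathsf T}/\ell_\alpha$ vanishes on $\mathbf 1^\perp$, and this matrix equals $\mathbf 1\mathbf w^{\mathsf T}+\mathbf w\mathbf 1^{\mathsf T}$ for some $\mathbf w$. It annihilates $\mathbf e_i-\mathbf e_j$ whenever $(E_\alpha)_{ij}\ne0$, and then $w_i=w_j$. Taking $Z'=\mathrm{diag}(\mathbf w)$ and $g_\alpha=\ell_\alpha/2$ gives (2) and condition 2. The Theorem is proved. ∎

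## 5 Results for particular networks

### 5.1 The four-well ring

Write the ring Hamiltonian as
$$H=W+\sum_iv_iN_i+\sum_{i\sim j}t_{ij}a_i^\dagger a_j,$$
where $W$ is the interaction and the four couplings $t_{ij}=\bar t_{ji}$ are non-zero. We allow the $v_i$ to depend linearly on $N$. This absorbs $N\hat Z'$ and any constants added to the $D_\alpha$, and the conditions on the $v_i$ below must then hold for every $N$. Put
$$\chi=t_{12}t_{23}+t_{14}t_{43},\qquad\eta=|t_{12}|^2+|t_{14}|^2-|t_{23}|^2-|t_{34}|^2.$$

**Corollary 1.** *Up to symmetries of the ring, the integrable four-well rings are those with $W=0$ and the following four families.*

| Family | $W$ | Potentials | Tunneling |
|---|---|---|---|
| A | $g(N_1+N_3-N_2-N_4)^2$ | $v_1=v_3,\ v_2=v_4$ | arbitrary |
| B | $g_1(N_1+N_2-N_3-N_4)^2+g_2(N_1+N_4-N_2-N_3)^2$ | $v_1+v_3=v_2+v_4$ | $t_{12}t_{23}=t_{14}t_{43},\ t_{21}t_{14}=t_{23}t_{34}$ |
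| C | $g_1N_1^2+g_2N_3^2$ | $v_2=v_4$ | $\chi=0$ |
| D | $g(N_1-N_3)^2$ | $v_1+v_3=2v_2=2v_4$ | $\chi\eta=0$ |

*Proof.* Along each edge of a model (2), at most one $D_\alpha$ changes, and it changes by $\pm1$. The changes sum to zero around the ring, so $r\le2$. The case $r=0$ gives $W=0$. Up to symmetry and signs, the remaining patterns are as follows.

- The pattern $(+,-,+,-)$ has $E^2=0$, so only the potentials are constrained. This is family A.
- Two alternating blocks have $E_1=t_{14}e_{14}+t_{23}e_{23}$ and $E_2=t_{12}e_{12}+t_{43}e_{43}$. The relations $[E_1,E_2]=[E_1,E_2^\dagger]=0$ give family B. The pattern $(+,0,-,0)$ gives the same relations with $g_2=0$, since $E_2+E_2^\dagger$ then belongs to $Z$.
- Two consecutive blocks have $E_1=t_{12}e_{12}+t_{14}e_{14}$ and $E_2=t_{32}e_{32}+t_{34}e_{34}$. Here $[E_1,E_2]=0$ and $[E_1,E_2^\dagger]=\chi e_{13}$, giving family C. The pattern $(+,-,0,0)$ is the case $g_2=0$.
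- The pattern $(+,+,-,-)$ has $D=e_{11}-e_{33}$ and $E=t_{12}e_{12}+t_{14}e_{14}+t_{23}e_{23}+t_{43}e_{43}$. Then $E^2=\chi e_{13}$ and $(\mathrm{ad}\,E)^3E^\dagger=3\chi\eta\,e_{13}$, giving family D.

In the first three cases condition 3 holds because $E_\alpha^2=0$. In every case the conditions on the potentials say that $[\mathrm{diag}(v),E_\alpha]\in\mathbb CE_\alpha$. ∎

The model of [3] is the part of family A with real couplings and $t_{12}t_{34}=t_{23}t_{14}$. A four-site model built from commuting $o(3)$ algebras is announced in [8], and it may belong to family B. The isotropic case of family D occurs as a building block in [9].

The general branch $\eta=0$ of family D appears to be new. It permits any flux through the ring and imposes a single real condition on the tunneling couplings. Let $\kappa=|t_{12}|^2+|t_{14}|^2$ and suppose $0<|\chi|<\kappa$. Then the single-particle space is $\mathbb C^2\otimes\mathbb C^2$, with two spins and
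$$\varepsilon_{1,2}=\tfrac12\left(\sqrt{\kappa+|\chi|}\pm\sqrt{\kappa-|\chi|}\right).$$
Four independent commuting conserved operators are $N$, $\mathbf S_1^2$, $R_1$ and $R_2$. The Bethe Ansatz equations are (4) with $s_1=s_2\in\{N/2,N/2-1,\dots\}$.

As a further example, take identical wells at the corners of a square, with uniform tunneling and no potential. Corollary 1 shows that this model is integrable exactly when $U_{11}=U_{13}$ or $U_{11}+U_{13}=2U_{12}$.

### 5.2 The Bose–Hubbard model

**Corollary 2.** *Let $n\ge3$, and let $U$ be diagonal with non-zero diagonal entries. Then (1) is not integrable, for any connected graph, tunneling couplings, fluxes and potentials.*

*Proof.* Take two edges $ij$ and $kj$ with $i\ne k$. Their weights are $U_{ii}\mathbf e_i-U_{jj}\mathbf e_j$ and $U_{kk}\mathbf e_k-U_{jj}\mathbf e_j$. These are not proportional, and their product under the form on $\Lambda$ is $U_{jj}\ne0$. This contradicts Lemma 4. ∎

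Corollary 2 includes the homogeneous trimer. The exact solution reported for that model in [21] therefore does not come from a complete set of polynomial conserved operators.

## 6 Conclusion

We have reduced the integrability of the Hamiltonian (1), on any finite connected network, to the matrix conditions of the Theorem. The four-well model of [3] and its later extensions are special cases. Every integrable model is built from commuting systems of the form (3), with Bethe Ansatz equations (4). For the four-well ring this gives a complete list of four interacting families.

The classification concerns complete sets of polynomial conserved operators. It does not exclude non-polynomial conserved operators, such as lattice symmetries, or an incomplete set of polynomial ones. We have not addressed whether the solutions of (4) give all eigenstates. Hermiticity of $T$ is essential, since non-Hermitian tunneling admits further integrable models [22].
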